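\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{canon}[lemma]{Coordinates from the canonical basis}
\newtheorem{levelzero}[lemma]{Translations and level zero representations}
\newtheorem{topol}[lemma]{Recognizing infinite-dimensional cells}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\hU}{\widehat U}
\newcommand{\Up}{\widehat U_{\ge0}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }

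\begin{document}

\title[Cell decomposition of a thick flag variety]
{A cell decomposition of the nonnegative part of a thick affine flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_{\ge0}$ be the totally nonnegative part of Kashiwara's thick flag
variety of an affine Kac--Moody group. We show that it decomposes into cells
$\R_{>0}^{\ell(w')-\ell(w)}$, where $w$ lies in the Weyl group and $w'\ge w$
lies in the Weyl group or is a single added element of infinite length. The
closure of each infinite-dimensional cell is a Hilbert cube with one point
removed. This extends Rietsch's cell decomposition, and in affine type the
theorems of Bao and He, to flags that lie in no Schubert variety.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Lu} Lusztig defined the totally nonnegative part $\cB_{\ge0}$ of the
flag variety of a split reductive group. He conjectured that it meets each
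nonempty intersection $\cR_{w,w'}$ of opposed Bruhat cells in a cell
$\R_{>0}^{\ell(w')-\ell(w)}$, and Rietsch \cite{R} proved this. The cells were
later parameterized explicitly \cite{MR}, their closure relations were found
\cite{R2}, and Galashin, Karp and Lam \cite{GKL} showed that their closures are
balls. Bao and He \cite{BH1,BH2} carried all of this over to symmetrizable
Kac--Moody groups. For recent extensions to twisted flag varieties and the
wonderful compactification see \cite{HX1,HX2}.

In these results every cell is finite-dimensional, and the flag variety of a
Kac--Moody group is the `thin' one, the union of the Schubert varieties. It is a
dense subset of Kashiwara's `thick' flag variety \cite{K1}. Lusztig's definition
applies to the thick variety without change, and there it produces many flags
that lie in no Schubert variety. One might try to arrange them into cells by
means of infinite products along infinite reduced words. But Lam and Pylyavskyy
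\cite{LP} found that in affine type $A$ these product maps need not be injective
and that their images overlap.

Here we prove that in every affine type, twisted or not, the cell decomposition
nevertheless extends to the thick flag variety. One adjoins to the Weyl group a
largest element $\infty$, of infinite length, whose Bruhat cell is the
complement of all the Schubert varieties. The nonnegative part of
$\cR_{w,\infty}$ is then homeomorphic to the countable product $\R_{>0}^\infty$
(Proposition~\ref{cells}). The closure relations keep their usual form, and the
Hilbert cube takes the place of the closed ball (Proposition~\ref{closure}). The
main difficulty is to approximate nonnegative flags by flags in Schubert
varieties in a continuous way. We construct approximations whose canonical basis
coordinates increase, and prove that they converge using level zero
representations and entire functions (see Lemma~\ref{converge}).

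The results on finite-dimensional cells are quoted from \cite{BH1,BH2}. The new
cells cannot in general be parameterized algebraically, as an example at the end
shows. Groups of indefinite type are not covered.

\section*{Preliminaries}

Let $\g$ be a split real Kac--Moody algebra of affine type, with Chevalley
generators $e_i,f_i$ and simple roots $\alpha_i$ $(i\in I)$, null root $\delta$
and Weyl group $W$. Let $G$ be the simply connected minimal Kac--Moody group,
generated by the $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$, with Borel
subgroups $B^\pm=TU^\pm$. A representative of $w\in W$ is written $\dot w$. We
always work with real points. Let
\[
\hU=\exp\prod_{\beta>0}\g_{-\beta}
\]
be the completion of $U^-$, with the product topology, and let
$\widehat G\supset\hU$ be the corresponding completion of $G$. For $t\in\R^*$
let $\sigma_t$ be the automorphism with $\sigma_t(y_i(a))=y_i(ta)$ and
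$\sigma_t(x_i(a))=x_i(a/t)$.

\topic{The thick flag variety}
This is $\cB=\widehat G/B^+$; see \cite{K1}. It is covered by the open charts
$\cO_u=\dot u\hU\cdot B^+\cong\hU$, $u\in W$, which make it a second countable
Hausdorff space. The points of the thin flag variety $\cB^f=G/B^+$ will be called
\emph{finite}. Adjoin to the Bruhat order a largest element $\infty$ with
$\ell(\infty)=\infty$, and put
\[
\cC^-_w=\hU\dot w\cdot B^+,\qquad \cC^+_{w}=U^+\dot w\cdot B^+\quad(w\in W),
\qquad \cC^+_\infty=\cB\setminus\cB^f .
\]
Then $\cB$ is the disjoint union of the sets
\[
\cR_{w,w'}=\cC^-_w\cap\cC^+_{w'},\qquad w\in W,\quad w'\in W\cup\{\infty\},
\]
which are empty unless $w\le w'$. (Since there is no longest element, the
indexing is that of \cite{BH2} rather than \cite{R}.)

Let $H_u=\hU\cap\dot u\hU\dot u^{-1}$ and $K_u=U^+\cap\dot uU^-\dot u^{-1}$. We
have unique factorizations $\dot u\hU\dot u^{-1}=H_uK_u=K_uH_u$. They give a
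homeomorphism
\[
\psi_u:\cO_u\longrightarrow\cC^+_u\times\cC^-_u ,
\]
whose components send $B$ to the unique point of $(H_u\cdot B)\cap\cC^+_u$ and
to the unique point of $(K_u\cdot B)\cap\cC^-_u$. Hence
\begin{equation}\label{strata}
\psi_u(\cR_{w,w'}\cap\cO_u)=\cR_{w,u}\times\cR_{u,w'},
\end{equation}
also when $w'=\infty$.

\topic{Total positivity in $\cB^f$}
For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ let $U^-(w)$ be the set of
products $y_{i_1}(a_1)\cdots y_{i_k}(a_k)$ with positive parameters. The union
of the $U^-(w)$ is a monoid $U^-_{\ge0}$. Define $U^+(w)$ and $U^+_{\ge0}$
likewise. Let $\cB^f_{\ge0}$ be the closure of $U^-_{\ge0}\cdot B^+$ in the
ind-variety $\cB^f$. It is stable under $U^+_{\ge0}$ and $U^-_{\ge0}$. For
$w\le w'$ in $W$ the sets $\cR_{w,w';>0}=\cR_{w,w'}\cap\cB^f_{\ge0}$ have the
following properties, by \cite{BH1} and \cite[Theorems A, B, D]{BH2}.
\begin{itemize}
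\item[(A)] $\cR_{w,w';>0}$ is a connected component of $\cR_{w,w'}$ and is
homeomorphic to $\R_{>0}^{\ell(w')-\ell(w)}$. It is the interior of a closed
ball, its closure, which is the union of the $\cR_{v,v';>0}$ with
$w\le v\le v'\le w'$. Also $\cR_{1,w';>0}=U^-(w')\cdot B^+$.
\item[(B)] If $w\le u\le w'$, then $\cR_{w,w';>0}\subset\cO_u$ and
$\psi_u(\cR_{w,w';>0})=\cR_{w,u;>0}\times\cR_{u,w';>0}$.
\end{itemize}

\topic{Total positivity in $\cB$}
Define $\cB_{\ge0}$ to be the closure of $U^-_{\ge0}\cdot B^+$ in $\cB$, and
$\Up$ to be the closure of $U^-_{\ge0}$ in $\hU$. By continuity $\cB_{\ge0}$ is
stable under $\Up$, under $U^+_{\ge0}$, and under $\sigma_t$ for $t>0$. Put
\[
\cN_w=\cC^-_w\cap\cB_{\ge0},\qquad \cR_{w,w';>0}=\cR_{w,w'}\cap\cB_{\ge0}.
\]
For $w'\in W$ this agrees with the notation above, by Lemma~\ref{product}. The
result to be proved is that
\[
\cR_{w,w';>0}\cong\R_{>0}^{\,\ell(w')-\ell(w)}
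\qquad\text{for all $w\in W$ and $w\le w'\le\infty$,}
\]
where $\R_{>0}^\infty$ has the product topology.

\topic{Key Example}
For $w=1$ we have $\cN_1=\Up\cdot B^+$, which we identify with $\Up$. Its finite
points form $U^-_{\ge0}$, so the assertion is that
$\Up\setminus U^-_{\ge0}\cong\R_{>0}^\infty$. Typical elements of this set are
\[
c_t=\exp(tf),\qquad f=\sum_{i\in I}f_i,\quad t>0 .
\]
They lie in $\Up$ because $c_t=\lim_n\bigl(\prod_iy_i(t/n)\bigr)^n$. Most of the
work below concerns this example.

\section*{Proof of the Cell Decomposition}

The first lemma will reduce the general case to the key example.

\begin{lemma}\label{product}
We have $\cB_{\ge0}\cap\cB^f=\cB^f_{\ge0}$, and the finite points are dense in
each $\cN_u$. For $u,w\in W$ and $w'\in W\cup\{\infty\}$,
\[
\psi_u(\cR_{w,w';>0}\cap\cO_u)=\cR_{w,u;>0}\times\cR_{u,w';>0}.
\]
\end{lemma}

\begin{proof}
Let $D^\pm=\cB^f_{\ge0}\cap\cC^\pm_u$. By \eqref{strata} and (B), $\psi_u$ maps
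$\cB^f_{\ge0}\cap\cO_u$ onto $D^+\times D^-$. Since $\cO_u$ is open and $D^+$ is
closed in $\cC^+_u$, taking closures gives
\[
\psi_u(\cB_{\ge0}\cap\cO_u)=D^+\times\overline{D^-},
\]
the last closure being taken in $\cC^-_u$. Now $\psi_u(B)=(B,\dot u\cdot B^+)$
on $\cC^+_u$ and $\psi_u(B)=(\dot u\cdot B^+,B)$ on $\cC^-_u$. So
$\cB_{\ge0}\cap\cC^+_u=D^+$ and $\cN_u=\overline{D^-}$. The last assertion
follows from \eqref{strata}.
\end{proof}

\begin{canon}\label{basis}
The algebra $\g$ is obtained by folding a simply laced affine algebra
$\tilde\g$ along an admissible diagram automorphism, possibly trivial
\cite[14.1]{Lu2}. For $A_1^{(1)}$ we take $A_3^{(1)}$ with the half turn. Thus
$I$ is the set of orbits on the nodes of $\tilde\g$, and
\[
e_i=\sum_{j\in i}E_j,\qquad f_i=\sum_{j\in i}F_j,
\]
where $E_j,F_j$ are the Chevalley generators of $\tilde\g$.

Let $\BB$ be the canonical basis of $U(\tilde\n^-)$, specialized at $q=1$ and
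graded by $\deg F_j=1$. Let $\partial_j$ be the derivation with
$\partial_jF_k=\delta_{jk}$. For $b,b'\in\BB$, the elements $bb'$ and
$\partial_jb$ are nonnegative combinations of $\BB$, and if $b\ne1$ then some
$\partial_jb$ is nonzero \cite[14.4.13, 1.2.15]{Lu2}. Write $x\in\hU$ as a
formal sum $\sum_{b\in\BB}x_b\,b$. This embeds $\hU$ as a closed subspace of
$\R^\BB$, and all $x_b$ are nonnegative if $x\in\Up$. Each $b$ of degree $n$
occurs in some monomial in the $F_j$, and therefore in $f^n$. So all coordinates
of $c_t$ are positive for $t>0$. We define
\[
|x|=\sum_jx_{F_j},\qquad\qquad
y\preceq x\iff y_b\le x_b\ \text{ for all } b\in\BB .
\]

Let $V$ be the irreducible $\tilde\g$-module of highest weight $k\rho$, $k\ge1$,
with highest weight vector $\eta$. The nonzero vectors $b\eta$ form a basis in
which $E_j$ and $F_j$ have nonnegative matrices, and $b\eta\ne0$ if
$k\ge\deg b$ \cite[14.4.11, 22.1.7]{Lu2}. Let $\eta_u$ be the basis vector
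proportional to $\dot u\eta$. The map $g\cdot B^+\mapsto\R g\eta$ realizes $\cB$
as a set of lines in the graded completion of $V$. The chart $\cO_u$ consists of
the lines on which the coefficient of $\eta_u$ is nonzero, and the spanning
vector with this coefficient equal to $1$ varies continuously. It follows that
every line in $\cB_{\ge0}$ is spanned by a nonnegative vector.
\end{canon}

\begin{lemma}\label{mass}
\textup{(1)} For each $C$ the set $\{x\in\Up:|x|\le C\}$ is compact.

\textup{(2)} If $y\preceq x$ and $|y|=|x|$, then $y=x$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $U(\tilde\n^-)$ with $\chi(F_j)=1$ for all $j$.
From $\deg(b)\chi(b)=\sum_j\chi(\partial_jb)$ we get $\chi(b)>0$ for all $b$, by
induction on the degree. As $\chi$ vanishes on commutators, every $x\in\hU$
satisfies
\[
\sum_{\deg b=n}\chi(b)\,x_b=\frac{|x|^n}{n!}.
\]
Both statements follow.
\end{proof}

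In \cite[Lemmas 2 and 6]{R} a Bruhat cell is moved into the big cell by a
totally nonnegative unipotent element. We let that element vary. For $u\in W$
consider the open set
\[
\Omega_u=\{x\in\hU:\ x^{-1}\cdot B^+\in\cO_u\}
        =\{x\in\hU:\ x\dot u\in U^+T\hU\}.
\]
For $x\in\Omega_u$ define $p(x)\in U^+$ by $x\dot u\in p(x)T\hU$, and put
$B(x)=p(x)^{-1}x\cdot B^+\in\cC^-_{u^{-1}}$.

\begin{lemma}\label{split}
\textup{(1)} The fibers of $p$ are cosets $xH_u$.

\textup{(2)} The map $x\mapsto(p(x),B(x))$ restricts to a homeomorphism
\[
\Up\cap\Omega_u\longrightarrow U^+(u)\times\cN_{u^{-1}} .
\]

\textup{(3)} If $x\in\Up$ and $t>0$, then $xc_t$ lies in every $\Omega_u$, and
$xc_t\notin U^-_{\ge0}$.
\end{lemma}

\begin{proof}
We have $p(x)=p(x')$ exactly when $x^{-1}x'\in\dot uT\hU\dot u^{-1}$, which
gives (1). So $p$ is a regular map on an open subset of the finite-dimensional
Schubert cell $\hU/H_u\cong B^-\dot uB^-/B^-$, with values in
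$S=U^+\cap B^-\dot uB^-$. Conversely, write $p\in S$ as $n\dot un'$ with
$n\in U^-$ and $n'\in B^-$. Then
\[
p\cdot\cC^-_{u^{-1}}=n\dot u\hU\dot u^{-1}\cdot B^+=nH_u\cdot B^+ ,
\]
and $p(n)=p$. Hence $x\mapsto(p(x),B(x))$ is a homeomorphism
$\Omega_u\to S\times\cC^-_{u^{-1}}$, with inverse determined by
$x\cdot B^+=p\cdot B$. For $w\in W$ it identifies the set of $x\in\Omega_u$ such
that $x\cdot B^+\in\cC^+_w$ with $S\times\cR_{u^{-1},w}$. In particular
$U^-(w)$ misses $\Omega_u$ unless $w\ge u^{-1}$.

The anti-automorphism $\iota(x)=\sigma_{-1}(x^{-1})$ fixes each $y_i(a)$ and
each $c_t$. Since $\sigma_{-1}$ preserves $\cO_u$, we have $x\in\Omega_u$ if and
only if $\iota(x)\cdot B^+\in\cO_u$. If $w\ge u^{-1}$, then
$\iota(U^-(w))=U^-(w^{-1})$ and (B) show that $U^-(w)\subset\Omega_u$.

By (A) and its analogue for $U^+$, the set $U^+(u)\times\cR_{u^{-1},w;>0}$ is a
connected component of $S\times\cR_{u^{-1},w}$. Its preimage lies in $U^-(w)$,
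because $U^+_{\ge0}$ preserves $\cB^f_{\ge0}$. As $U^-(w)$ is connected, the
preimage equals $U^-(w)$. Now take the union over $w$ and pass to closures. Since
$U^+(u)$ is closed in $S$, Lemma~\ref{product} gives (2).

For (3), note that $\iota(xc_t)=c_t\,\iota(x)\succeq c_t$ has only positive
coordinates. So $\iota(xc_t)\cdot B^+$ lies in every $\cO_u$. We saw that no
element of $U^-_{\ge0}$ lies in every $\Omega_u$.
\end{proof}

The action of $\sigma_t$ on $\cN_{w}$ extends continuously to $t=0$, where it is
constant with value $\dot w\cdot B^+$. For $x\in\Up\cap\Omega_u$ and
$0\le t\le1$ we may therefore define $r_{u,t}(x)\in\Up\cap xH_u$ by
\[
r_{u,t}(x)\cdot B^+=p(x)\cdot\sigma_t(B(x)).
\]
This is continuous in $(x,t)$, and $r_{u,1}(x)=x$. For $t>0$ the map $r_{u,t}$
preserves each $U^-(w)\subset\Omega_u$. The element $r_u(x):=r_{u,0}(x)$ lies in
$U^-(u^{-1})$ and depends only on $xH_u$. In type $A_1^{(1)}$ the $r_u(x)$
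correspond to the convergents of a Stieltjes continued fraction \cite{St}, which
is the model for what follows.

\begin{lemma}\label{monotone}
If $0\le t\le t'\le1$, then $r_{u,t}(x)\preceq r_{u,t'}(x)$.
\end{lemma}

\begin{proof}
Let $p=p(x)$. The vector $p^{-1}x\eta$ spans $B(x)\in\cN_{u^{-1}}$, so it is
nonnegative up to sign. The sign is positive, since $p$ has a nonnegative matrix
and $x\eta\ge0$. Write $p^{-1}x\eta=\sum_{m\ge0}\xi_m$, with $\xi_m$ homogeneous
of degree $m+\deg\eta_{u^{-1}}$. Then $\sum_mt^m\,p\xi_m$ spans
$r_{u,t}(x)\cdot B^+$.

Write $p=n\dot un'$ as before. The coefficient of $\eta$ in $p\xi_m$ is a
multiple of the coefficient of $\eta_{u^{-1}}$ in $n'\xi_m$. For $m>0$ it
vanishes, as $B^-$ does not lower degrees. So the coefficient of $\eta$ in
$\sum_mt^m\,p\xi_m$ equals $1$ for all $t$, and
\[
r_{u,t}(x)\,\eta=\sum_{m\ge0}t^m\,p\xi_m .
\]
Every $p\xi_m$ is nonnegative. Thus $r_{u,t}(x)_b$ is nondecreasing in $t$
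whenever $b\eta\ne0$, and we may take the highest weight $k\rho$ as large as we
like.
\end{proof}

\begin{levelzero}\label{zero}
We now choose a sequence of elements $u$ along which $r_u(x)$ will converge to
$x$. There is a node $0\in I$ such that $\alpha_0$ has coefficient $1$ in
$\delta$, and every real root is congruent modulo $\delta$ to a nonzero multiple
of a root supported on $I\setminus\{0\}$ \cite[6.3]{Kac}. (It is Kac's node $0$,
except in type $A_{2l}^{(2)}$, where it is the other end node.) Define an
integral linear form on the root lattice by
\[
\phi(\alpha_i)=1\quad(i\ne0),\qquad\phi(\delta)=0 .
\]
It vanishes on no real root, and $\phi(\alpha_0)<0$. For some integer $N>0$
there is a translation $\tau\in W$ with
$\tau^{-1}\beta=\beta+N\phi(\beta)\delta$ for all roots $\beta$
\cite[6.5]{Kac}. The Lie algebra of $H_u$ is the product of the $\g_{-\beta}$
with $\beta>0$ and $u^{-1}\beta>0$. So the groups $H_{\tau^n}$, $n\ge0$,
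decrease, and
\begin{equation}\label{limit}
\bigcap_nH_{\tau^n}=\exp\prod_{\beta>0,\ \phi(\beta)\ge0}\g_{-\beta}.
\end{equation}

We need two kinds of finite-dimensional representations of $\n^-$. For the
first, realize $\n^-$ in the loop algebra of a complex simple Lie algebra
$\mathfrak s$ \cite[7.4, 8.3]{Kac} and evaluate loops at $1$. Each imaginary root
space maps injectively to a fixed Cartan subalgebra of $\mathfrak s$, and $\phi$
is given by an element of this subalgebra. Hence, in a suitable basis of the
adjoint representation $\mathfrak s$, the space $\g_{-\beta}$ acts by strictly
triangular matrices if $\phi(\beta)>0$, and faithfully by diagonal matrices if
$\phi(\beta)=0$.

For the second, let $\tilde\delta$ be the null root of $\tilde\g$. Its height $d$
is at least $3$. Modulo $\tilde\delta$, the real roots of $\tilde\g$ form a
finite simply laced root system. Let $\mu$ be a Weyl conjugate of one of its
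fundamental weights, and let $L$ be the corresponding level zero extremal weight
module of Kashiwara, specialized at $q=1$. It is an integrable $\tilde\g$-module
with a global basis of weight vectors, and it has the following properties
(\cite[\S5]{K3} for (a) and (b), \cite[8.2.2]{K2} for (c)).
\begin{itemize}
\item[(a)] There is an automorphism $z$ of weight $-\tilde\delta$ which commutes
with the $E_j,F_j$ and permutes the basis with finitely many orbits. So
$\bar L=L/(z-1)L$ is finite-dimensional and inherits a basis.
\item[(b)] Modulo $\tilde\delta$, each weight lies in the convex hull of the Weyl
orbit of $\mu$ and differs from $\mu$ by an element of the root lattice. The
basis vectors whose weights are congruent to a given conjugate of $\mu$ form one
$z$-orbit. They are called extremal.
\item[(c)] If $\xi$ is an extremal basis vector and $b\in\BB$, then $b\xi$ is a
basis vector or zero. If the weight of $\xi$ pairs to $-1$ with the $j$-th simple
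coroot, then $E_j\xi$ is an extremal basis vector and $F_jE_j\xi=\xi$.
\end{itemize}

Given a finite-dimensional representation of $\n^-$ and $g\in\hU$, let
$g(\zeta)$ be the matrix power series $\sum_n\zeta^ng_n$, where $g_n$ is the
degree $n$ part of $g$. For $g\in U^-_{\ge0}$ the degree $n$ parts of $g$ and
$g^{-1}$ have norm at most $(C|g|)^n/n!$, with $C$ depending only on the
representation. These bounds pass to the closure. So $g(\zeta)$ and
$g(\zeta)^{-1}$ are entire of exponential type for every $g\in\Up$.
\end{levelzero}

The factor $c_\epsilon$ in the next lemma cannot be omitted, since
$r_{\tau^n}$ is unchanged when its argument is multiplied on the right by
$y_i(a)$ with $i\ne0$.

\begin{lemma}\label{converge}
Let $x=x'c_\epsilon$ with $x'\in\Up$ and $\epsilon>0$. Then the sequence
$r_{\tau^n}(x)$ is increasing for $\preceq$ and converges to $x$.
\end{lemma}

\begin{proof}
The sequence is defined by Lemma~\ref{split}(3). As
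$r_{\tau^{n+1}}(x)\in xH_{\tau^n}$, Lemma~\ref{monotone} gives
\[
r_{\tau^n}(x)=r_{\tau^n}(r_{\tau^{n+1}}(x))\preceq r_{\tau^{n+1}}(x)\preceq x .
\]
So it has a limit $y\in\Up$ with $y\preceq x$, and $h=y^{-1}x$ lies in the group
\eqref{limit}. By Lemma~\ref{mass}(2) it is enough to show that
$h_{F_j}=x_{F_j}-y_{F_j}$ vanishes for all $j$. For $j$ in the orbit $0$ this
holds because $\phi(\alpha_0)<0$. Fix a node $j$ outside that orbit.

First we show that $\log h$ has no component in an imaginary root space. On
$\mathfrak s$ the matrix $h(\zeta)$ is triangular, invertible, and entire of
exponential type. By Hadamard's factorization theorem each diagonal entry has the
form $e^{a\zeta}$. On the other hand, the diagonal part of $h(\zeta)$ is
\[
\exp\sum_{k\ge1}\zeta^{k\operatorname{ht}\delta}Z_k ,
\]
where $Z_k$ is the component of $\log h$ in $\g_{-k\delta}$. Since
$\operatorname{ht}\delta\ge2$, all $Z_k$ vanish. Thus
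\begin{equation}\label{unip}
\log h\in\prod_{\phi(\beta)\ge1}\g_{-\beta}.
\end{equation}

Next we choose $L$. Pull $\phi$ back to the root lattice of $\tilde\g$ by sending
each simple root $\tilde\alpha_l$ to the simple root of its orbit. It kills
$\tilde\delta$, so it is an integral form on the finite root system. Choose a
base $\{\beta_l\}$ of that system on which $\phi\ge0$. Since
$\phi(\tilde\alpha_j)=1$, some $\beta_k$ with $\phi(\beta_k)=1$ occurs in
$\tilde\alpha_j$ with coefficient $1$. Let $\mu=-\varpi_k$, where $\varpi_k$ is
the corresponding fundamental weight. Then
$\langle\mu,\tilde\alpha_j^\vee\rangle=-1$. By (b), every weight of $L$ is
congruent to some $\mu+\sum m_l\beta_l$ with integers $m_l\ge0$. Moreover
$m_k\ge1$ unless all $m_l$ vanish, because $\mu$ is the only point of the convex
hull at which the inner product with $\varpi_k$ is minimal. So the minimum of
$\phi$ on the weights of $L$ is attained exactly at the weights congruent to
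$\mu$.

Let $\xi$ be a basis vector of such a weight, and let $\xi'=E_j\xi$. By
\eqref{unip},
\[
h\xi=\xi,\qquad h\xi'=\xi'+a(z)\,\xi
\]
for a real power series $a$ with $a(0)=h_{F_j}$. On $\bar L$ the second equation
becomes
\[
h(\zeta)\bar\xi'=\bar\xi'+\zeta\,a(\zeta^d)\,\bar\xi .
\]
Hence $a$ is entire of order at most $1/d<1/2$. Applying $y(\zeta)$ we obtain
\[
x(\zeta)\bar\xi'-y(\zeta)\bar\xi'=\zeta\,a(\zeta^d)\,x(\zeta)\bar\xi .
\]
Order $\bar L$ coordinatewise. By (c) and $0\le y_b\le x_b$ we have
$0\le y(\zeta)\bar\xi'\le x(\zeta)\bar\xi'$ for $\zeta>0$. Therefore
\begin{equation}\label{squeeze}
0\le\zeta\,a(\zeta^d)\,x(\zeta)\bar\xi\le x(\zeta)\bar\xi'\qquad(\zeta>0).
\end{equation}

\smallskip\noindent\emph{Claim.} There is a constant $C$ such that
$x(\zeta)\bar\xi'\le C\,x(\zeta)\bar\xi$ for all $\zeta\ge1/\epsilon$.
\smallskip

Let $\Gamma$ be the cone spanned by the basis vectors of $\bar L$ of the form
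$b\bar\xi$. It is stable under $\BB$, and it contains every nonnegative vector in
its linear span. The negative real root $\tilde\alpha_j-\tilde\delta$ pairs to
$-1$ with $\mu$. By integrability and (b), its root vector sends $\xi$ to a
nonzero multiple of $z\xi'$. So $z\xi'=b\xi$ for some $b\in\BB$. As $b$ occurs in
$e^f=c_1$, there is $C_1$ with $C_1e^f\bar\xi-\bar\xi'\in\Gamma$. Hence
\[
e^{tf}\bar\xi'\le C_1e^{(t+1)f}\bar\xi\qquad(t\ge0).
\]
Let $g(t)$ be a coordinate of $e^{tf}\bar\xi$ that is not identically zero. It is
of exponential type and has nonnegative Taylor coefficients, so $\log g$ is a
nondecreasing convex function of $\log t$. For $t\ge1$ this gives
\[
\frac{t\,g'(t)}{g(t)}\le\log g(et)-\log g(t)\le\log g(et)-\log g(1)\le C_2t,
\]
and so $g(t+1)\le e^{C_2}g(t)$. It follows that for some $C$ we have
$Ce^{tf}\bar\xi-e^{tf}\bar\xi'\in\Gamma$ for all $t\ge1$. Take $t=\epsilon\zeta$
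and apply $x'(\zeta)$, which preserves $\Gamma$. This proves the claim.

The vector $x(\zeta)\bar\xi$ is nonnegative and nonzero. So \eqref{squeeze} and
the claim give $0\le a(\zeta^d)\le C/\zeta$ for large $\zeta$. An entire function
of order less than $1/2$ that is bounded on a ray is constant, by the
Phragm\'en--Lindel\"of theorem \cite{Bo}. Thus $a=0$, and $h_{F_j}=a(0)=0$.
\end{proof}

\begin{topol}\label{top}
In this paragraph and in Lemma~\ref{boundary}, spaces are separable and
metrizable. A subset $A\subset Y$ is \emph{homotopy dense} if there is a homotopy
$\Phi_t:Y\to Y$ with $\Phi_0=\id$ and $\Phi_t(Y)\subset A$ for $t>0$. Its
inclusion is then a homotopy equivalence, and if $Y$ is an absolute neighborhood
retract (ANR), so is $A$. Homotopy density passes to open subsets, and in an ANR
it can be checked on an open cover. Being an ANR is a local property that passes
to retracts and finite products. See \cite[Chapter 6]{Sa}. We use three criteria.
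\begin{itemize}
\item[(H)] (Hanner \cite{Ha}.) Suppose that for each open cover $\cU$ of $Y$ the
identity is homotopic to a map factoring through an ANR, by a homotopy each of
whose tracks lies in a member of $\cU$. Then $Y$ is an ANR.
\item[(T1)] (Toru\'nczyk \cite{T1}.) A compact contractible ANR is homeomorphic
to the Hilbert cube $[0,1]^\infty$ if, for each $n$, any two maps from $[0,1]^n$
into it can be uniformly approximated by maps with disjoint images.
\item[(T2)] (Toru\'nczyk \cite{T2}.) A completely metrizable contractible ANR $X$
is homeomorphic to $\R^\infty$ if, for every open cover $\cU$ and every sequence
of maps $g_n:[0,1]^n\to X$, there are maps $g'_n$, $\cU$-close to $g_n$, whose
images form a discrete family in $X$.
\end{itemize}
\end{topol}

\begin{lemma}\label{deform}
For each $w\in W$ the space $\cN_w$ is a locally compact contractible ANR. Its
set of finite points and the complement $\cR_{w,\infty;>0}$ are both homotopy
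dense.
\end{lemma}

\begin{proof}
The maps $\sigma_t$ contract $\cN_w$. For the other statements we begin with the
key example $\cN_1=\Up$. It is locally compact by Lemma~\ref{mass}(1). By
Lemma~\ref{split}(3), the homotopy $x\mapsto xc_t$ shows that
$\Up\setminus U^-_{\ge0}$ is homotopy dense.

For $x\in\Up$ lying in all $\Omega_u$, and for $n\le s\le n+1$, put
\[
P_s(x)=r_{\tau^n,\,s-n}\bigl(r_{\tau^{n+1}}(x)\bigr).
\]
The definitions agree at the integers, where $P_n=r_{\tau^n}$. So $P_s(x)$ is
continuous in $(x,s)$ for $s\ge0$. It increases with $s$ and satisfies
$P_s(x)\preceq x$. For $n\le s\le n+1$ it lies in
$U^-(\tau^{-n})\cup U^-(\tau^{-n-1})$.

By Lemma~\ref{converge}, the sets
\[
\{(x,\epsilon):\ |r_{\tau^n}(xc_\epsilon)|>|xc_\epsilon|-\epsilon\},\qquad n\ge0,
\]
form an open cover of $\Up\times(0,1]$. Take a locally finite partition of unity
$\theta_n$ subordinate to it, and let $s=\sum_nn\theta_n$. Define $\Phi_0=\id$
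and
\[
\Phi_\epsilon(x)=P_{s(x,\epsilon)}(xc_\epsilon)\in U^-_{\ge0}
\qquad(0<\epsilon\le1).
\]
Since $s(x,\epsilon)\ge n$ for the least $n$ with $\theta_n(x,\epsilon)>0$, we
have
\[
\Phi_\epsilon(x)\preceq xc_\epsilon,\qquad
|\Phi_\epsilon(x)|>|xc_\epsilon|-\epsilon .
\]
Suppose $(x_m,\epsilon_m)\to(x,0)$. By Lemma~\ref{mass}(1) the points
$\Phi_{\epsilon_m}(x_m)$ stay in a compact set. Any limit point $y$ satisfies
$y\preceq x$ and $|y|=|x|$, so it equals $x$ by Lemma~\ref{mass}(2). Thus $\Phi$
is continuous, and $U^-_{\ge0}$ is homotopy dense.

Let $D_n$ be the closure of $U^-(\tau^{-n})\cup U^-(\tau^{-n-1})$ in $\hU$. It is
a closed semialgebraic subset of a finite-dimensional variety, the intersection
of $\cO_1$ with a Schubert variety. The subspace
$D=\bigcup_nD_n\times[n,n+1]$ of $\Up\times\R$ is locally compact and locally
semialgebraic. Hence it is locally triangulable, and so an ANR. Given an open
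cover of $\Up$, choose a continuous function $\epsilon(x)>0$ so small that each
track $\{\Phi_t(x):0\le t\le\epsilon(x)\}$ lies in a member of the cover. The map
$x\mapsto\Phi_{\epsilon(x)}(x)$ factors through $D$, with second coordinate
$s(x,\epsilon(x))$. By (H), $\Up$ is an ANR.

For general $w$, Lemma~\ref{product} identifies the open subset $\cN_1\cap\cO_w$
of $\cN_1$ with $\cR_{1,w;>0}\times\cN_w$. A point is finite exactly when its
second component is. So $\cN_w$ is a retract of a locally compact ANR. The two
homotopies on $\cN_w$ are obtained by restricting the corresponding homotopies of
the product to a slice $\{B\}\times\cN_w$ and projecting.
\end{proof}

The following fact belongs to Curtis's theory of boundary sets \cite{Cu}. We
include the short proof.

\begin{lemma}\label{boundary}
Let $Y$ be a locally compact contractible ANR and $A\subset Y$ a countable union
of closed sets. If $A$ and $X=Y\setminus A$ are both homotopy dense, then
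$X\cong\R^\infty$.
\end{lemma}

\begin{proof}
The space $X$ is a contractible ANR. It is completely metrizable, being a
$G_\delta$ in $Y$. Let $\cU$ and $g_n$ be as in (T2). Extend the members of $\cU$
to open subsets of $Y$, and let $Y'$ be their union. Let $\Phi_t$ and $\Psi_t$ be
homotopies showing that $A\cap Y'$ and $X$ are homotopy dense in $Y'$. For a
small enough continuous function $\epsilon:Y'\to(0,1]$, the map
$\kappa(y)=\Phi_{\epsilon(y)}(y)$ is proper and $\cU$-close to the identity. Its
image lies in $A$ and is closed in $Y'$.

Put $g'_n=\Psi_{t_n}\circ\kappa\circ g_n$. Choose $t_n>0$ successively so small
that $g'_n$ is $\cU$-close to $g_n$, is within $1/n$ of $\kappa\circ g_n$ for a
fixed metric, and avoids the images of the earlier $g'_m$. This is possible
because those images are compact subsets of $X$, whereas $\kappa\circ g_n$ has
compact image in $A$. The images of the $g'_n$ are pairwise disjoint and can
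accumulate in $Y'$ only at points of $\kappa(Y')$. They therefore form a discrete
family in $X$, and (T2) applies.
\end{proof}

\begin{proposition}\label{cells}
The space $\cB_{\ge0}$ is the disjoint union of the sets $\cR_{w,w';>0}$ with
$w\in W$ and $w\le w'\le\infty$. Each $\cR_{w,w';>0}$ is homeomorphic to
$\R_{>0}^{\ell(w')-\ell(w)}$.
\end{proposition}

\begin{proof}
For $w'\in W$ this is (A), in view of Lemma~\ref{product}. The Schubert varieties
are compact and countable in number, so the finite points of $\cN_w$ form a
countable union of closed sets. Lemmas \ref{deform} and \ref{boundary} now give
$\cR_{w,\infty;>0}\cong\R^\infty\cong\R_{>0}^\infty$.
\end{proof}

\begin{proposition}\label{closure}
For $w\in W$, the closure of $\cR_{w,\infty;>0}$ in $\cB$ is
\[
\bigsqcup_{v\in W,\ w\le v\le v'\le\infty}\cR_{v,v';>0}.
\]
It is homeomorphic to $[0,1]^\infty\setminus\{\mathrm{point}\}$, and the cell
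$\cR_{w,\infty;>0}$ is homotopy dense in it. In particular
$\cB_{\ge0}\cong[0,1]^\infty\setminus\{\mathrm{point}\}$.
\end{proposition}

\begin{proof}
Call the closure $Y$. By Lemmas \ref{product} and \ref{deform} and by (A),
\[
\psi_u(Y\cap\cO_u)=\bigl(\overline{\cR_{w,u;>0}}\cap\cC^+_u\bigr)\times\cN_u
=\bigsqcup_{w\le v\le u}\cR_{v,u;>0}\times\cN_u
\]
for every $u\in W$. Using Lemma~\ref{product} again, we get
$Y=\bigsqcup_{v\ge w}\cN_v$, which is the stated decomposition. The factor
$\overline{\cR_{w,u;>0}}\cap\cC^+_u$, when nonempty, is an open subset of a closed
ball with interior $\cR_{w,u;>0}$. So by Lemma~\ref{deform}, $Y$ is a locally
compact ANR in which $\cR_{w,\infty;>0}$ and the set of finite points are both
homotopy dense. In particular $Y$ is contractible.

Next we show that the map $Y\times[0,\infty)\to Y$, $(B,t)\mapsto c_t\cdot B$, is
proper. Suppose that $c_{t_m}\cdot B_m$ converges to a point of $\cO_u$. Let
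$\xi_m$ be a nonnegative vector spanning $B_m$, scaled so that $c_{t_m}\xi_m$ has
coefficient $1$ at $\eta_u$. Then $c_{t_m}\xi_m$ converges. Let $n=\deg\eta_u$.
Comparing terms of the exponential series in degrees $n$ and $n+1$ gives
\[
(c_{t_m}\xi_m)_{n+1}\ \ge\ \frac{t_m}{n+1}\,f\,(c_{t_m}\xi_m)_n\ \ge\
\frac{t_m}{n+1}\,f\eta_u .
\]
Here $f\eta_u$ is nonnegative, and it is nonzero because $s_iu>u$ for some $i$.
So the $t_m$ are bounded, and $(B_m,t_m)$ has a convergent subsequence.

Let $Y^*=Y\cup\{*\}$ be the one-point compactification. After identifying
$[0,\infty]$ with $[0,1]$, the proper map above extends to a continuous map
$E:Y^*\times[0,1]\to Y^*$ with
\[
E(B,0)=B,\qquad E(B,1)=E(*,t)=* .
\]
Let $K\subset Y$ be compact. Choose a compact $K'\subset Y$ and $t_0<1$ with
$E^{-1}(K)\subset K'\times[0,t_0)$. Choose a continuous $\theta:Y^*\to[0,2]$ that
is $0$ on $K'$ and $2$ near $*$, and put $\theta_1=\min(\theta,1)$. Let $C_t$,
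$0\le t\le1$, be a contraction of $Y$. The map
$\kappa(B)=C_{\theta(B)-\theta_1(B)}(B)$ is constant near $*$, so it extends to
$Y^*$. Define
\[
g:Y^*\to Y,\qquad g(B)=E\bigl(\kappa(B),t_0\theta_1(B)\bigr).
\]
The two homotopies
\[
E\bigl(B,s\theta_1(B)\bigr)\quad(0\le s\le1),\qquad\qquad
E\bigl(\kappa(B),s\theta_1(B)\bigr)\quad(t_0\le s\le1)
\]
agree at $s=1$, since for each $B$ either $\kappa(B)=B$ or $\theta_1(B)=1$.
Together they join the identity to $g$. Points of $K'$ stay fixed, and all other
tracks lie in $Y^*\setminus K$, which is an arbitrarily small neighborhood
of~$*$.

By (H), $Y^*$ is an ANR. It is contractible because $g$ factors through $Y$.
Given two maps $[0,1]^n\to Y^*$, compose them with $g$, and then move one
slightly into the finite points and the other slightly into
$\cR_{w,\infty;>0}$. This approximates them by maps with disjoint images. So
$Y^*\cong[0,1]^\infty$ by (T1).
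\end{proof}

The cell decomposition descends to the thick partial flag varieties, among them
the thick affine Grassmannian. Their finite points are treated in \cite{BH2}.

\begin{corollary}
Let $P\supset B^+$ be a proper parabolic subgroup of $G$ with Weyl group $W_P$,
and let $\pi:\cB\to\widehat G/P$ be the projection. The complement of $G/P$ in
$\pi(\cB_{\ge0})$ is the disjoint union of the cells
$\pi(\cR_{w,\infty;>0})\cong\R_{>0}^\infty$, where $w$ runs through the longest
elements of the cosets $wW_P$.
\end{corollary}

\begin{proof}
The group $W_P$ is finite. For $w$ as stated, $\pi$ maps $\cC^-_w$
homeomorphically onto an orbit of $\hU$, and these orbits partition
$\widehat G/P$. Since $\pi^{-1}(G/P)=\cB^f$, it suffices to show that
$\pi(\cN_v)\subset\pi(\cN_w)$ for $v\in wW_P$.

Write $w=vu$, so that $\ell(w)=\ell(v)+\ell(u)$. If $w'\ge v$ is shortest in
$w'W_P$, then also $\ell(w'u)=\ell(w')+\ell(u)$, and
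\[
\pi(\cR_{v,w';>0})=\pi(\cR_{w,w'u;>0}).
\]
This is \cite[Lemma 3]{R} in finite type, and in general it is read off from the
Marsh--Rietsch parameterization \cite{MR,BH1}. All proper parabolic subgroups of
$W$ are finite, so each element of $W$ lies below all but finitely many others.
By (A) and Lemma~\ref{product}, the union of the above cells $\cR_{v,w';>0}$ is
therefore dense in $\cN_v$. The inclusion follows, because $\pi(\cN_w)$ is closed
in $\pi(\cC^-_w)=\pi(\cC^-_v)$.
\end{proof}

\begin{remark}
The homeomorphisms in \cite{R} extend to algebraic morphisms from a torus. This
fails for the infinite-dimensional cells, already in type $A_1^{(1)}$. There
\[
y_0(a)=\begin{pmatrix}1&az\\0&1\end{pmatrix},\qquad
y_1(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
By Stieltjes \cite{St}, the upper left entries of the elements of $U^-_{\ge0}$
are the polynomials $\prod_k(1+\lambda_kz)$ with distinct $\lambda_k>0$. The
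power sums $p_m=\sum_k\lambda_k^m$, $m=1,2,3$, extend to polynomial functions on
$\hU$.

Suppose that a morphism $(\R^*)^\infty\to\hU$ mapped $\R_{>0}^\infty$ onto
$\Up\setminus U^-_{\ge0}$. Each $p_m$ would pull back to a regular function of
finitely many variables. By density, the closure $S$ of
$(p_1,p_2,p_3)(U^-_{\ge0})$ would be semialgebraic. A point of $S$ with $p_1=1$
has $p_2=\sum\lambda_k^2$ and $p_3=\sum\lambda_k^3$ for some sequence
$\lambda_k\ge0$ with $\sum\lambda_k\le1$. By the Cauchy--Schwarz inequality,
\[
S\cap\{p_1=1,\ p_3=p_2^2>0\}=\{(1,1/k,1/k^2):\ k=1,2,\dots\}.
\]
This set is countably infinite, a contradiction. (These extreme points of the
power sum region are well known; compare \cite{CLR}.)
\end{remark}

\begin{remark}
One would like such a decomposition for all symmetrizable Kac--Moody groups. We
have not obtained it. The proof of Lemma~\ref{converge} depends on translations
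and on level zero representations, and we know no substitute for these in
indefinite type.
\end{remark}

\end{document}
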